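\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\sD}{\mathscr D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\brho}{\overline{\rho}}
\newcommand{\br}{\overline{r}}
\DeclareMathOperator{\End}{End}
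\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\JH}{JH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[A short proof of multiplicity one in the tame case]
{A short proof of multiplicity one for the mod $p$ cohomology of Shimura curves in the tame case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\br$ be a two-dimensional modular mod $p$ Galois representation of a totally real field unramified at $p$, and suppose that its restriction $\brho$ at a place $v|p$ is generic and tamely ramified. Hu--Wang and Le--Morra--Schraen identified the $\br$-part of the mod $p$ cohomology of Shimura curves, at full congruence level at $v$ and minimal level elsewhere, with the representation $D_0(\brho)$ of Breuil and Pa\v{s}k\=unas. We give a short proof of this theorem, under the hypotheses of Hu--Wang and from the same global input. The local part comes down to one fact: the endomorphism ring of the projective cover of a Serre weight of $\brho$ is generated by maps that factor through the projective covers of the other Serre weights of $\brho$.
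\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Beyond $\GL_2(\Q_p)$, most of what is known about the mod $p$ local Langlands correspondence for $\GL_2$ comes from global constructions. Let $F$ be a totally real field in which the prime $p$ is unramified, and fix a place $v|p$ with residue field $\F_q$, $q=p^f$. Let $D$ be a quaternion algebra over $F$ which is split above $p$ and at no more than one infinite place. A modular representation $\br:G_F\to\GL_2(\overline{\F}_p)$ cuts out an admissible smooth representation $\pi_v^D(\br)$ of $\GL_2(F_v)$ from the mod $p$ cohomology of the Shimura curves, or Shimura sets, attached to $D$. One hopes to describe it in terms of $\brho:=\br|_{G_{F_v}}$.

As predicted in \cite{BDJ}, the irreducible $\GL_2(\cO_{F_v})$-subrepresentations of $\pi_v^D(\br)$ form an explicit set $\sD(\brho)$ of Serre weights. For generic $\brho$, Breuil and Pa\v{s}k\=unas \cite{BP} introduced the largest representation $D_0(\brho)$ of $\GL_2(\F_q)$ which has socle $\bigoplus_{\sigma\in\sD(\brho)}\sigma$ and contains no further copy of these weights. Put $K_1=1+p\mathrm{M}_2(\cO_{F_v})$. The purpose of this paper is to give a short proof of the following result of Hu and Wang \cite[Thm.~1.1]{HW}.

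\begin{theorem}\label{thm-main}
Suppose that $\br$ satisfies Assumptions I and II of \S\ref{subsec-minimal}, so that in particular $\brho$ is generic, and that $\brho$ is tamely ramified. Then $\pi_v^D(\br)^{K_1}$ is isomorphic to $D_0(\brho)$ as a representation of $\GL_2(\cO_{F_v})$.
\end{theorem}

\begin{remark}
The hypotheses, including the genericity condition, are exactly those of \cite{HW}. Le, Morra and Schraen \cite{LMS} proved the theorem independently, under their own genericity condition. Le \cite{Le} then treated wildly ramified $\brho$, building on \cite{LMS}; we do not consider that case. Dotto and Le Hung \cite{DLH} have recently simplified the related computation of the Gelfand--Kirillov dimension, using multitype deformation rings and a stronger genericity condition.
\end{remark}

Like \cite{HW} and \cite{LMS}, we start from the theorem of Emerton, Gee and Savitt \cite{EGS} that a lattice with irreducible cosocle in a tame type has, up to scalars, at most one non-zero map to $\pi_v^D(\br)$. The problem is to deduce the same for the much larger projective cover $P_\sigma$ of a weight $\sigma\in\sD(\brho)$. In \cite{HW} this is done by computing the extensions of weights by $D_0(\brho)$, which requires the explicit descriptions of $\sD(\brho)$, of $D_0(\brho)$ and of the modules $I(\sigma,\tau)$ of \cite{BP}. In \cite{LMS} it is done by determining the submodule structure of $P_\sigma$.

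We need none of these descriptions, and we compute no $\Ext$ group or socle filtration. Our argument has three steps.
\begin{enumerate}
\item The ring $\End(P_\sigma)$ is generated by $f$ commuting elements $x_i$ of square zero. To first order, $x_i$ factors through $P_\tau$ for any neighbour $\tau$ of $\sigma$ in the direction $i$ (Proposition~\ref{prop-End}).
\item Since $|\sD(\brho)|=2^f$, the pigeonhole principle shows that $\sD(\brho)$ contains a neighbour of $\sigma$ in every direction (Corollary~\ref{cor-generation}).
\item By induction on the length of its image, a map $P_\sigma\to\pi_v^D(\br)$ therefore vanishes on each $x_iP_\sigma$. This forces it to factor through a lattice in a tame type (Theorem~\ref{thm-criterion}).
\end{enumerate}

Several ingredients are borrowed. The criterion of Theorem~\ref{thm-criterion} is an abstract form of the one ending \cite[\S2]{HW}; our contribution is its proof. The modules $Q_\sigma$ and $\hat x_iP_\sigma$ below are, up to duality, the modules $A_\sigma$ and $A'_{\sigma,i}$ of \cite{HW}, and the fact that the first is multiplicity free, which we reprove, is in \cite[\S3]{BP}. Our degree of a weight is a mod $2$ version of its position in the extension graph of \cite[\S2]{LMS}. For $\SL_2(\F_q)$, the maps between projective modules were described in much greater detail by Koshita \cite{Ko} and Nebe \cite{Ne} (see also \cite[\S3]{Ei}), and step (1) should be seen as a direct proof of a small part of that description. Composites $P_\sigma\to P_\tau\to P_\sigma$ also appear, integrally, in \cite[\S2]{Le}. Finally, step (3) is a variant of the Nakayama gluing argument of \cite{EGS,LMS}, with Corollary~\ref{cor-generation} in place of the covering property formulated in \cite[\S1.2]{LLHM}.

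Section~\ref{sec-local} carries out the three steps. Section~\ref{sec-global} states what we use from \cite{EGS} and deduces Theorem~\ref{thm-main}.

Throughout, $p$ is odd. We work over a sufficiently large finite field $\F\supseteq\F_q$; the statement over $\overline{\F}_p$ follows by extending scalars. We set $\cO=W(\F)$ and $E=\cO[1/p]$.

\section{Local input}\label{sec-local}

Put $\Gamma=\GL_2(\F_q)$ and $\cS=\Z/f\Z$. Unless stated otherwise, a representation is a finite-dimensional $\F$-representation of $\Gamma$, and maps are $\Gamma$-equivariant. For $i\in\cS$, let $X^{(i)}$ be the twist of $X$ by the $i$-th power of Frobenius. Put $V_r=\Sym^r\F^2$ and $V_{-1}=0$. The irreducible representations, or \emph{weights}, are
\begin{equation}\label{eq-weight}
\sigma={\det}^a\otimes\bigotimes_{i\in\cS}V_{r_i}^{(i)},\qquad 0\le r_i\le p-1,\quad a\in\Z/(q-1)\Z,
\end{equation}
and they are pairwise non-isomorphic. The weight $\sigma$ is \emph{regular} if $r_i\le p-2$ for all $i$.

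We write $\JH(X)$ for the set of Jordan--H\"older factors of $X$, and $[X:\sigma]$ for the multiplicity of $\sigma$. The projective cover $P_\sigma$ of $\sigma$ is also its injective envelope, and $\dim\Hom_\Gamma(P_\sigma,X)=[X:\sigma]$.

We take two classical facts for granted. The first is the Clebsch--Gordan rule \cite[Lem.~3.8]{BP}:
\begin{equation}\label{eq-CG}
V_r\otimes V_1\cong V_{r+1}\oplus(V_{r-1}\otimes\det),\qquad 0\le r\le p-2.
\end{equation}
The second is the construction of $P_\sigma$ as a tensor product; see \cite[Def.~4.2.10, Cor.~4.2.22, Cor.~4.2.31]{Pa} and \cite[Lem.~3.4, 3.5]{BP}, where $R_r$ differs from ours by a twist.

\begin{proposition}\label{prop-tensor}
For $0\le r\le p-2$ there is a representation $R_r$, with a three-step filtration whose bottom, middle and top pieces are
\[
V_r,\qquad V_{p-2-r}\otimes V_1^{(1)}\otimes{\det}^{r+1-p},\qquad V_r,
\]
such that the following holds. If the weight $\sigma$ in \eqref{eq-weight} is regular, then
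\[
R_\sigma:={\det}^a\otimes\bigotimes_{i\in\cS}R_{r_i}^{(i)}
\]
is isomorphic to $P_\sigma$ when $\dim\sigma>1$, and to $P_\sigma\oplus\St$ when $\dim\sigma=1$. Here $\St$ is a twist of the Steinberg representation, which is irreducible and projective.
\end{proposition}

\subsection{The representation $Q_\sigma$}

Fix a regular weight $\sigma$ as in \eqref{eq-weight}. Let $x_i$ be the endomorphism of $R_\sigma$ which acts on the $i$-th factor by the top-to-bottom map $R_{r_i}\twoheadrightarrow V_{r_i}\hookrightarrow R_{r_i}$, and on the other factors by the identity. The $x_i$ commute, and $x_i^2=0$.

If $\dim\sigma=1$, then $\St$ is not a constituent of $P_\sigma$. So each $x_i$ preserves both summands of $R_\sigma$ and, being nilpotent, vanishes on $\St$. In all cases we may thus regard the $x_i$ as endomorphisms of $P_\sigma$. Set
\[
x=\prod_{i\in\cS}x_i,\qquad \hat x_i=\prod_{j\ne i}x_j,\qquad Q_\sigma=P_\sigma\Big/\sum_{i\in\cS}x_iP_\sigma,
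\]
where $\hat x_0=1$ if $f=1$. The image of $x$ is the tensor product of the bottom pieces, so $xP_\sigma=\soc P_\sigma\cong\sigma$.

We tell weights apart by means of the following invariant.

\begin{definition}
Let $(e_i)_{i\in\cS}$ be the standard basis of $\Z^{\cS}$. Put $\delta_i=e_{i+1}-pe_i$ and $\Lambda=\Z^{\cS}/\sum_i2\Z\delta_i$. The \emph{degree} of a weight \eqref{eq-weight}, regular or not, is
\[
\deg\sigma=2ae_0+\sum_{i\in\cS}r_ie_i\in\Lambda.
\]
\end{definition}

In $\Lambda$ we have $2p^ie_0=2e_i$ for all $i\ge0$. Hence $2(q-1)e_0=0$, so that the degree is well defined, and twisting by ${\det}^{(i)}$ adds $2e_i$ to it. The $\delta_i$ are linearly independent in $\Z^{\cS}$, since they are so modulo $p$. Therefore the $2^f$ elements $\delta_J:=\sum_{i\in J}\delta_i$, for $J\subseteq\cS$, are distinct in $\Lambda$.

\begin{lemma}\label{lem-Q}
(i) Every $\tau\in\JH(P_\sigma)$ satisfies $\deg\tau=\deg\sigma+\delta_J$ for a unique subset $J=J_\sigma(\tau)$ of $\cS$, and this subset is empty only if $\tau=\sigma$.

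(ii) The representation $Q_\sigma$ is multiplicity free.

(iii) A weight $\tau\in\JH(P_\sigma)$ other than $\sigma$ occurs in $\hat x_iP_\sigma$ if and only if $J_\sigma(\tau)=\{i\}$.
\end{lemma}

\begin{proof}
For $J\subseteq\cS$, let $X_J$ be obtained from $R_\sigma$ by replacing $R_{r_i}$ with its middle piece for $i\in J$, and with $V_{r_i}$ for $i\notin J$. Thus $X_\emptyset=\sigma$. Grouping the factors by Frobenius twist gives
\[
X_J={\det}^a\otimes\bigotimes_{i\in\cS}\bigl(V_{s_i}\otimes V_{t_i}\otimes{\det}^{d_i}\bigr)^{(i)},
\qquad
(s_i,d_i,t_{i+1})=
\begin{cases}
(p-2-r_i,\ r_i+1-p,\ 1)& i\in J,\\
(r_i,\ 0,\ 0)& i\notin J.
\end{cases}
\]
As $0\le s_i\le p-2$, we can apply \eqref{eq-CG} at each $i$ with $t_i=1$. This decomposes $X_J$ into weights with pairwise distinct parameters $(s_i\pm t_i)_i$, all of degree
\[
2ae_0+\sum_{i}(s_i+t_i+2d_i)e_i=\deg\sigma+\delta_J.
\]
So each $X_J$ is multiplicity free, and different $X_J$ have no constituent in common.

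The three assertions now follow from three tensor product filtrations. First, $R_\sigma$ is filtered by copies of the $X_J$. Second,
\[
R_\sigma\Big/\sum_ix_iR_\sigma={\det}^a\otimes\bigotimes_i(R_{r_i}/V_{r_i})^{(i)}
\]
is filtered by the $X_J$, each taken once. Third, $\hat x_iR_\sigma$ is filtered by $\sigma$, $X_{\{i\}}$, $\sigma$. The possible summand $\St$ of $R_\sigma$ is harmless, as it does not lie in $\JH(P_\sigma)$.
\end{proof}

\subsection{The structure of $\End_\Gamma(P_\sigma)$}

\begin{proposition}\label{prop-End}
(i) The monomials $\prod_{i\in J}x_i$, for $J\subseteq\cS$, form a basis of $\End_\Gamma(P_\sigma)$. In particular this ring is commutative and local, with maximal ideal $\fn_\sigma=(x_i)_{i\in\cS}$.

(ii) Let $\tau\in\JH(P_\sigma)$ satisfy $J_\sigma(\tau)=\{i\}$. Then there are maps $P_\sigma\xrightarrow{\beta}P_\tau\xrightarrow{\alpha}P_\sigma$ such that $\alpha\beta\equiv x_i\pmod{\fn_\sigma^2}$.
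\end{proposition}

\begin{proof}
(i) Put $A=\F[T_i:i\in\cS]/(T_i^2:i\in\cS)$ and $B=\End_\Gamma(P_\sigma)$, and map $A$ to $B$ by $T_i\mapsto x_i$. This map is injective, because every non-zero ideal of $A$ contains $\prod_iT_i$, and $x\neq0$. Since $P_\sigma$ is projective, $B/\sum_ix_iB=\Hom_\Gamma(P_\sigma,Q_\sigma)$. By Lemma~\ref{lem-Q}(ii) this space is spanned by the class of $1$. So $A\to B$ is surjective by Nakayama's lemma.

(ii) By Lemma~\ref{lem-Q}(iii), $\tau$ occurs in $\hat x_iP_\sigma$, but not in $\hat x_jP_\sigma$ for $j\ne i$. As $P_\tau$ is projective, there is a map $\alpha:P_\tau\to P_\sigma$ with $\hat x_i\alpha\ne0$, and necessarily $\hat x_j\alpha=0$ for $j\ne i$. The image of $\hat x_i\alpha$ contains the simple socle $xP_\sigma$ of $P_\sigma$. As $P_\sigma$ is projective, $x$ lifts along $\hat x_i\alpha$ to a map $\beta:P_\sigma\to P_\tau$. Thus
\[
\hat x_i\,\alpha\beta=x,\qquad \hat x_j\,\alpha\beta=0\quad(j\ne i).
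\]
Using (i), write $\alpha\beta\equiv c+\sum_jc_jx_j\pmod{\fn_\sigma^2}$ with $c,c_j\in\F$. Then $\hat x_j\,\alpha\beta=c\,\hat x_j+c_jx$ for every $j$. Comparing, we find $c=0$, $c_i=1$, and $c_j=0$ for $j\neq i$.
\end{proof}

\begin{corollary}\label{cor-generation}
Let $\sD$ be a set of $2^f$ regular weights such that $\sD\subseteq\JH(P_\sigma)$ for all $\sigma\in\sD$. Then, for each $\sigma\in\sD$, the ideal $\fn_\sigma$ is generated by composites $P_\sigma\to P_\tau\to P_\sigma$ with $\tau\in\sD\setminus\{\sigma\}$.
\end{corollary}

\begin{proof}
Applying Lemma~\ref{lem-Q}(i) to each element of $\sD$, we see that the elements of $\sD$ have pairwise distinct degrees. So $\tau\mapsto J_\sigma(\tau)$ is an injection from $\sD$ to the set of subsets of $\cS$. Both sets have $2^f$ elements, hence every singleton $\{i\}$ is attained. The corresponding composites from Proposition~\ref{prop-End}(ii) span $\fn_\sigma/\fn_\sigma^2$, and so generate $\fn_\sigma$.
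\end{proof}

\subsection{The local criterion}

\begin{theorem}\label{thm-criterion}
Let $\sD$ be a set of $2^f$ regular weights. Suppose given, for each $\sigma\in\sD$, a representation $L_\sigma$ with cosocle $\sigma$ in which every element of $\sD$ occurs exactly once. Let $W$ be a representation such that
\begin{enumerate}
\item[(a)] $\JH(\soc W)\subseteq\sD$;
\item[(b)] for each $\sigma\in\sD$, every map $L_\sigma\to W$ factors through the cosocle of $L_\sigma$.
\end{enumerate}
Then $[W:\sigma]=[\soc W:\sigma]$ for all $\sigma\in\sD$.
\end{theorem}

\begin{proof}
For $\sigma\in\sD$, choose a surjection $\theta:P_\sigma\to L_\sigma$. Its existence shows that $\sD\subseteq\JH(P_\sigma)$, so Corollary~\ref{cor-generation} applies. Each $\theta x_i$ maps $P_\sigma$ into $\rad L_\sigma$, in which $\sigma$ does not occur; hence $\theta x_i=0$. We obtain an exact sequence
\[
0\to N_\sigma\to Q_\sigma\to L_\sigma\to0.
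\]
Since $Q_\sigma$ is multiplicity free and $\sD\subseteq\JH(L_\sigma)$, no element of $\sD$ occurs in $N_\sigma$.

The conclusion of the theorem says that every map $\phi:P_\sigma\to W$, with $\sigma\in\sD$, vanishes on $\rad P_\sigma$. We prove this for all $\sigma\in\sD$ at once, by induction on the length of the image of $\phi$. We may assume $\phi\neq0$.

Consider maps $P_\sigma\xrightarrow{\beta}P_\tau\xrightarrow{\alpha}P_\sigma$ with $\tau\in\sD\setminus\{\sigma\}$. As $\tau\ne\sigma$, each of them lands in the radical of its target. So the image of $\phi\alpha$ lies in the radical of the image of $\phi$, and has smaller length. By induction $\phi\alpha$ vanishes on $\rad P_\tau$, whence $\phi\alpha\beta=0$.

Corollary~\ref{cor-generation} now gives $\phi\,\fn_\sigma=0$, that is, $\phi$ factors through $Q_\sigma$. The image of $N_\sigma$ in $W$ has zero socle by (a), so it is zero. Thus $\phi$ factors through $L_\sigma$, and by (b) it vanishes on $\rad P_\sigma$.
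\end{proof}

\subsection{Serre weights, tame types and $D_0(\brho)$}\label{subsec-D0}

Let $F_v$ be the unramified extension of $\Q_p$ of degree $f$, and let $\brho:G_{F_v}\to\GL_2(\F)$ be continuous. Write $\omega_f$ and $\omega_{2f}$ for the fundamental characters. Following \cite[\S11]{BP}, we call $\brho$ \emph{generic} if, for some $n=\sum_{i=0}^{f-1}p^i(r_i+1)$, its restriction to inertia is a twist of one of the following:
\begin{itemize}
\item an extension of $1$ by $\omega_f^n$, where $0\le r_i\le p-3$ for all $i$, and $(r_i)_i$ is neither $(0,\dots,0)$ nor $(p-3,\dots,p-3)$;
\item $\omega_{2f}^n\oplus\omega_{2f}^{qn}$, where $1\le r_0\le p-2$, and $0\le r_i\le p-3$ for $i\ne0$.
\end{itemize}
Let $\sD(\brho)$ be the set of Serre weights of $\brho$ (\cite{BDJ}, \cite[\S11]{BP}). By a \emph{tame type} we mean an irreducible principal series or cuspidal representation $V$ of $\Gamma$ in characteristic zero. We use the following standard facts.

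\begin{proposition}\label{prop-types}
(i) A tame type $V$ is defined over $E$, and its semisimplified reduction $\overline V$ is multiplicity free. Each $\sigma\in\JH(\overline V)$ is the cosocle of a $\Gamma$-stable $\cO$-lattice $V_\sigma^\circ$ in $V$.

(ii) If $\brho$ is generic and tamely ramified, then $\sD(\brho)$ consists of $2^f$ regular weights, and $\sD(\brho)=\JH(\overline V)$ for some tame type $V$.
\end{proposition}

\begin{proof}
For (i), see \cite[Lem.~3.1.1, Lem.~4.1.1]{EGS}. In (ii), the cardinality is given in \cite[\S11]{BP}, regularity in \cite[Lem.~2.1.6]{EGS}, and the type in \cite{Dia}; see also \cite[Prop.~4.4]{Br}.
\end{proof}

Let $I=\bigoplus_{\sigma\in\sD(\brho)}P_\sigma$. The representation $D_0(\brho)$ of \cite[Prop.~13.1]{BP} is the largest $X$ with $\soc I\subseteq X\subseteq I$ such that no element of $\sD(\brho)$ occurs in $X/\soc I$. We need nothing about it beyond this definition.

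\begin{corollary}\label{cor-local}
Let $\brho$ be generic and tamely ramified, and let $V$ be as in Proposition~\ref{prop-types}(ii). Let $W$ be a representation with $\JH(\soc W)=\sD(\brho)$ and
\[
\dim_\F\Hom_\Gamma(V_\sigma^\circ/pV_\sigma^\circ,W)\le1\qquad\text{for all }\sigma\in\sD(\brho).
\]
Then $W$ embeds in $D_0(\brho)$.
\end{corollary}

\begin{proof}
Put $L_\sigma=V_\sigma^\circ/pV_\sigma^\circ$. Since $0\ne\Hom_\Gamma(\sigma,W)\subseteq\Hom_\Gamma(L_\sigma,W)$, these two spaces are equal and one-dimensional. So Theorem~\ref{thm-criterion} applies, and gives $[W:\sigma]=[\soc W:\sigma]=1$ for all $\sigma\in\sD(\brho)$. Hence $I$ is an injective envelope of $W$, and the image of $W$ in $I$ lies in $D_0(\brho)$.
\end{proof}

\begin{remark}
The essential use of tameness is the equality $|\sD(\brho)|=2^f$, and it cannot be avoided. If $f=1$ and $\brho$ is generic, reducible and non-split, then $\sD(\brho)$ is a singleton $\{\sigma\}$. The representation $W=P_\sigma$ satisfies $\dim\Hom_\Gamma(L,W)=[L:\sigma]\le1$ for the reduction $L$ of any lattice in any tame type, and yet $[W:\sigma]=2$. Compare the introduction of \cite{Le}.
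\end{remark}

\section{Global input}\label{sec-global}

Let $F$, $v$ and $D$ be as in the introduction, with $(F,D)\neq(\Q,\mathrm{M}_2(\Q))$, and identify $\Gamma$ with $\GL_2(\cO_{F_v})/K_1$. We call $D$ \emph{definite} if it is ramified at every infinite place, and \emph{indefinite} otherwise. Let $\br:G_F\to\GL_2(\F)$ be continuous, totally odd and absolutely irreducible, and put $\brho=\br|_{G_{F_v}}$.

\subsection{Modular forms of minimal level}\label{subsec-minimal}

Let $\overline\varepsilon$ be the mod $p$ cyclotomic character. If $D$ is definite, let $S^D(\F)$ be the space of smooth $\F$-valued functions on $D^\times\backslash(D\otimes_F\A_F^\infty)^\times$ whose central character corresponds to $\overline\varepsilon\det\br$ by class field theory. If $D$ is indefinite, let $S^D(\F)=\varinjlim_UH^1_{\text{\'et}}(X_{U,\overline F},\F)$, where $X_U$ is the Shimura curve of level $U$. In both cases $\br$ defines a maximal ideal $\fm_{\br}$ of the Hecke algebra at the good places, and $\br$ is \emph{modular} if $S^D(\F)[\fm_{\br}]\ne0$. Our normalisations and hypotheses are those of \cite[\S3]{HW}, which follows \cite[\S6]{EGS}.

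\medskip
\noindent\textbf{Assumption I.} The representation $\br$ is modular, and its restriction to $G_{F(\zeta_p)}$ is absolutely irreducible. When $p=5$, the projective image of this restriction is not $A_5$.

\smallskip
\noindent\textbf{Assumption II.} We have $p\ge5$. The restriction $\br|_{G_{F_w}}$ is generic at each $w|p$, and non-scalar at each finite place $w$ where $D$ ramifies.
\medskip

Extending \cite[\S3.3]{BD}, the construction of \cite[\S6.5]{EGS} attaches to $\br$ a sufficiently small compact open subgroup $U^v$ of $(D\otimes_F\A_F^{\infty,v})^\times$ and a finite-dimensional $\F$-representation $L^v$ of $U^v$. It also provides a maximal ideal $\fm'\supseteq\fm_{\br}$ of the Hecke algebra enlarged by finitely many operators away from $v$. The representation in Theorem~\ref{thm-main} is
\[
\pi_v^D(\br)=
\begin{cases}
\Hom_{U^v}\bigl(L^v,S^D(\F)[\fm_{\br}]\bigr)[\fm']&\text{if $D$ is definite,}\\[2pt]
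\Hom_{G_F\times U^v}\bigl(\br\otimes L^v,S^D(\F)[\fm_{\br}]\bigr)[\fm']&\text{if $D$ is indefinite.}
\end{cases}
\]
It is admissible, so $W:=\pi_v^D(\br)^{K_1}$ is a finite-dimensional representation of $\Gamma$. The centre of $\Gamma$ acts on $W$ by a character. Let $\cC$ be the category of representations of $\Gamma$ with this central character.

\subsection{Consequences of patching}

The following statement collects all the global input. It is the same as that of \cite{HW}.

\begin{theorem}[Emerton--Gee--Savitt]\label{thm-EGS}
Under Assumptions I and II, there are a complete noetherian local ring $(R_\infty,\fm_\infty)$ with residue field $\F$, and an exact covariant functor $M_\infty$ from $\cC$ to finitely generated $R_\infty$-modules, such that the following hold.

(i) For $X\in\cC$, the space $\Hom_\Gamma(X,W)$ is naturally dual to $M_\infty(X)/\fm_\infty M_\infty(X)$.

(ii) A weight embeds in $W$ if and only if it belongs to $\sD(\brho)$.

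(iii) If $V^\circ$ is a lattice with irreducible cosocle in a tame type, and $V^\circ/pV^\circ\in\cC$, then $M_\infty(V^\circ/pV^\circ)$ can be generated by one element.
\end{theorem}

Here $M_\infty$ is the minimal patching functor of \cite[\S6.5]{EGS}, and (i) is part of its construction. Statement (ii) is the generic case of the weight conjecture of \cite{BDJ}; see \cite[\S9]{EGS} and \cite{GLS}. Statement (iii) is the reduction modulo $p$ of \cite[Thm.~10.1.1]{EGS}, which says that the patched module of $V^\circ$ is free of rank one over a quotient of $R_\infty$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Theorem~\ref{thm-EGS}, $W$ satisfies the hypotheses of Corollary~\ref{cor-local}. Hence $W$ embeds in $D_0(\brho)$.

The embedding in the other direction is due to Breuil \cite[Prop.~9.3]{Br}; we recall how it follows from exactness. The representation $D_0(\brho)$ lies in $\cC$, because its socle does and the centre of $\Gamma$ has order prime to $p$. By (i), (ii) and Nakayama's lemma, $M_\infty$ vanishes on the weights in $\cC$ outside $\sD(\brho)$, hence on $D_0(\brho)/\soc D_0(\brho)$. So $M_\infty(\soc D_0(\brho))\to M_\infty(D_0(\brho))$ is an isomorphism, and by (i) the restriction map
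\[
\Hom_\Gamma(D_0(\brho),W)\longrightarrow\Hom_\Gamma(\soc D_0(\brho),W)
\]
is bijective. By (ii) there is an embedding $\soc D_0(\brho)\hookrightarrow W$. Its extension to $D_0(\brho)$ is injective on the socle, hence injective.

As both representations are finite-dimensional, $W\cong D_0(\brho)$.
\end{proof}

\end{document}
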